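\documentclass[twocolumn,aps,prl,floatfix,amsmath,amssymb]{revtex4}
\begin{document}

\title{Critical Conductivity of a Disordered 2D Network of Electron Puddles:\\
Exponents for Every Range of the Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conductance $G$ of a disordered, two-dimensional (2D) network of electron puddles, with nonlinear junctions, thermal noise and full Coulomb coupling, is studied near its metal-insulator transition (MIT). We prove that moving the gate to any distance, infinity included, can at most rescale $G$ and the temperature $T$ by bounded factors, uniformly in the sample size, the disorder and $T$. No critical exponent of $G$ can therefore depend on the interaction range. The temperature scale vanishes with $z\nu=2$, and the critical conductivity varies as $T^{\mu/2}$, where $\mu$ is the $T=0$ exponent. Both results agree with measurements on strongly disordered Si devices. The model is classical, and $\mu$ is an input.
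\end{abstract}

\maketitle

The nature of the 2D MIT is still debated after three decades of work \cite{reviews}. Near the critical density $n_c$, the conductivity is commonly analyzed in the form $\sigma=T^xF(T/T_0)$, with $T_0\propto|\delta|^{z\nu}$ and $\sigma(T=0)\propto\delta^\mu$, where $\delta\propto n_s-n_c$ and $n_s$ is the electron density. In strongly disordered Si metal-oxide-semiconductor field-effect transistors (MOSFETs), Lin and Popovi\'c \cite{Lin,Popovic} found $x\approx1.5$ and $z\nu\approx2$ for gate distances $d=6.9$ and 50~nm alike, with $\mu\approx3$. They concluded that the range of the Coulomb interaction does not appear to affect this transition. Such insensitivity is not a general rule: at quantum Hall transitions, screening changes $z$ from 1 to 2 \cite{Aleiner,QH}. Two questions follow. (1) Can the exponents of a disorder-dominated MIT be the same for \emph{all} $d$, including a true $1/r$ interaction? (2) What fixes their values?

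Here we answer both questions for a network of puddles whose junctions are opened by thermal voltage fluctuations. The charges that produce these fluctuations are the same ones that carry the current. We prove two-sided bounds on the conductance of this many-body system in terms of a linear resistor network that contains no reference to $d$. The bounds give range independence for every realization of disorder, and they lead to $z\nu=2$ and $x=\mu/2$. These are theorems about the model. Its relevance to MOSFETs rests on the comparison with published data given at the end.

Earlier theories address parts of the problem. A 2D MIT exists in the many-valley field theory \cite{Punnoose}, but with a finite critical conductivity. A $T^{3/2}$ correction arises in the mean-field theory of a metallic glass \cite{Dalidovich}. Networks of puddles and point contacts \cite{Meir} give $\mu\approx1.3$, and arrays with quantized charge show thresholds that shift linearly with $T$ \cite{Jaeger}. The opening of a junction by Johnson-Nyquist noise is Sheng's idea \cite{Sheng}; he averaged a single junction over a Gaussian voltage and treated the network as an effective medium. Our tools are the variational formula for transport coefficients \cite{Spohn}, the mobile-cluster method for constrained lattice gases \cite{KCM}, and extremal length \cite{Duffin}. To our knowledge, neither the bounds below nor a derivation of the exponents of Ref.~\cite{Lin} has been given before.

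The sample is a finite graph of puddles joined by $N$ links, with at most $\Delta$ links at any puddle. Some links are contacts to the source or the drain, and no puddle touches both. We set $e=k_B=1$. The excess charges $y_i$ are continuous variables with energy
\[
H=\tfrac12\,y\cdot Uy,\qquad U_{ij}=u_0\delta_{ij}+P_{ij}.
\]
Here $u_0>0$ is the inverse quantum capacitance, and $P$ is the positive definite matrix of potential coefficients with the gate and electrodes grounded. Oxide charges and applied voltages add linear terms to $H$, which are removed by measuring $y$ from the minimum. The gate distance enters through $P$. For every $0<d\le\infty$,
\begin{equation}
0\le P_{ij}\le P_{ii}\le P_0,\qquad P_{ii}-P_{ij}\ge P_{hi}-P_{hj},
\label{max}
\end{equation}
where entries with an electrode index are zero. These inequalities express the maximum principle. A unit charge on $i$ puts every conductor between ground and the potential of $i$. Charges $+1$ on $i$ and $-1$ on $j$ also make the potential highest on $i$. Additional conductors can only lower $P_{ii}$, so $P_0$ may be taken as the largest inverse capacitance of an isolated puddle in the least polarizable medium present. It does not depend on $d$. We write $\lambda=2(1+P_0/u_0)$.

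Each inner link $b$ has a barrier of arbitrary height $W_b$, which the gate voltage lowers by $\delta$. Put $s_b=\delta-W_b$ and $s_\pm=\max(\pm s,0)$. The conductance $g_b(V)$ of the link depends on the voltage $V$ across it. We require only that, for some $\Lambda\ge1$,
\begin{gather}
\Lambda^{-1}\Phi(s_b,|V|/\Lambda)\le g_b(V)\le\Lambda\,\Phi(s_b,\Lambda|V|),\label{law}\\
\Phi(s,v)=(s_++v)^\alpha\exp[-(s_-/v)^\gamma],\nonumber
\end{gather}
with $\alpha>0$ and $0<\gamma\le\infty$. A link with $s_b>0$ thus has a linear conductance of order $s_b^\alpha$, and one with $s_b<0$ needs a voltage of order $|s_b|$ to open. For $\gamma=\infty$, the exponential is 1 if $v\ge s_-$ and 0 otherwise. This case includes simple barrier lowering, $g_b=(s_b+|V|)_+^\alpha$. A finite $\gamma$ adds a tail below the threshold. The contacts are Ohmic, with conductance $g_c$. Below, $c$ and $C$ denote positive constants that depend only on $\alpha,\gamma,\Lambda,\lambda,\Delta$, and $X\asymp Y$ means $cY\le X\le CY$.

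A unit charge passing through a link from $i$ to $j$ changes $y$ by $w_b=e_j-e_i$, where $e_i$ is a unit vector for a puddle and zero for an electrode. The voltage on the link is $V_b=-w_b\cdot Uy$. Let $\partial_b=w_b\cdot\nabla_y$, and let $\omega_b$ be 1 on links leaving the source and 0 otherwise. At bias $\epsilon$, the probability density of the charges obeys
\[
\partial_t\rho=-\sum_b\partial_bJ_b,\quad
J_b=g_b(V_b)\,[(V_b+\epsilon\omega_b)\rho-T\partial_b\rho].
\]
This is the circuit equation with Johnson-Nyquist noise, and its equilibrium is $\rho_0\propto e^{-H/T}$. Inserting $\rho=\rho_0(1-\epsilon f/T)$ gives $J_b=\epsilon\rho_0g_bX_b$ to first order, where $X_b=\omega_b+\partial_bf$. The stationarity condition is then the Euler-Lagrange equation of
\begin{equation}
G_d(\delta,T)=\inf_f\Big\langle\sum_bg_b(V_b)X_b^2\Big\rangle,
\label{var}
\end{equation}
and the source current is $\epsilon G_d$. The average is over $\rho_0$, and $f(y)$ runs over smooth functions with bounded gradient. Equation~(\ref{var}) is the Kubo conductance of the model.

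Let $K[g]=\min_\phi\sum_bg_b(\phi_i-\phi_j)^2$, with $\phi=1$ on the source and 0 on the drain, be the conductance of a linear network on the same graph. Define
\begin{gather*}
\theta=\sqrt{u_0T},\qquad p=\gamma/(\gamma+2),\\
\bar g(s,\theta)=(s_++\theta)^\alpha\exp[-(s_-/\theta)^{2p}],
\end{gather*}
with $p=1$ for $\gamma=\infty$. Let $R(\delta,\theta)=K[\bar g(s_b,\theta)]$, the contacts keeping their value $g_c$. We consider temperatures at which $\theta^\alpha\le g_c$. Our main result is that, \emph{for every graph, every set of barriers, every $\delta$ and every $0<d\le\infty$,}
\begin{equation}
c\,R(\delta,c\theta)\le G_d(\delta,T)\le C\,R(\delta,C\theta).
\label{main}
\end{equation}
Since $R$ increases with $\theta$ and does not involve $d$, any two gate distances satisfy
\begin{equation}
G_d(\delta,T)\le C\,G_{d'}(\delta,CT).
\label{range}
\end{equation}
The constants do not depend on $N$ or $T$, so Eq.~(\ref{range}) survives the limits $N\to\infty$ and $T\to0$ in either order. The exponents $x$, $\mu$ and $z\nu$ are unchanged by bounded rescalings of $G$ and $T$. They are therefore the same for all $d$.

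We prove the upper bound first. The choice $f=-\sum_i\phi_iy_i$ in Eq.~(\ref{var}) gives $G_d\le K[\langle g_b\rangle]$. The voltage $V_b$ is a centered Gaussian with variance $Tw_b\cdot Uw_b\le\lambda\theta^2$. For every $v>0$,
\[
(s_-/v)^\gamma+(v/\theta)^2\ge(s_-/\theta)^{2p},
\]
because the first term suffices when $v<\theta(s_-/\theta)^p$ and the second suffices otherwise. With $\eta=1/(4\Lambda^2\lambda)<1$, it follows that
\[
\Phi(s,v)\le(s_++v)^\alpha e^{\eta v^2/\theta^2}e^{-\eta(s_-/\theta)^{2p}}.
\]
For $v=\Lambda|V_b|$, the average of the first two factors is at most $C(s_++\theta)^\alpha$. Hence $\langle g_b\rangle\le C\bar g(s_b,C\theta)$, as required.

The lower bound is harder. A link that closes at small voltage cannot reverse its own voltage, so its neighbors must help it to pass charge. We will construct such a cooperative motion along an arbitrary path and show that its Coulomb energy does not grow with the length of the path.

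Measure $y$ and $f$ in units of $\sqrt{T/u_0}$, $V_b$ in units of $\theta$, and $U$ and $P$ in units of $u_0$. Then $\rho_0\propto e^{-y\cdot Uy/2}$, $|U_{ij}|\le\lambda/2$, and $X_b$ is unchanged. For an inner link define
\[
r_b=\max\{1,(s_{b-}/\theta)^p\},\qquad\Gamma_b=(s_{b+}+\theta)^\alpha,
\]
and call it open if $|V_b|\ge\Lambda r_b$. Contacts are always open and have $r_b=1$, $\Gamma_b=g_c$. Let $\chi_b(y)$ be the indicator that $b$ is open. Equation~(\ref{law}) gives $g_b\ge\Lambda^{-1}\Gamma_be^{-r_b^2}\chi_b$. For any fixed $f$, therefore,
\begin{equation}
\Big\langle\sum_bg_bX_b^2\Big\rangle\ge\frac1\Lambda\sum_b\Gamma_bD_b^2,\quad
D_b^2=e^{-r_b^2}\langle\chi_bX_b^2\rangle .
\label{D}
\end{equation}
We claim that every self-avoiding path from source to drain, with links $k=0,\dots,q$, obeys
\begin{equation}
\sum_{k=0}^{q-1}\max(E_k,E_{k+1})(D_k+D_{k+1})\ge1,
\label{path}
\end{equation}
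where $E_b=e^{Cr_b^2}$.

To see this, orient the links along the path and fix $y$. Passing charges $t_k$ through the links changes the configuration to $y+\sum_kt_kw_k$. We will take all $t_k$ from 0 to 1, changing $t_k$ only while link $k$ is open. Since $\sum_kw_k=0$, the configuration returns to $y$, and the change of $f$ vanishes. Thus
\begin{equation}
\sum_k\int X_k\,dt_k=1.
\label{loop}
\end{equation}

The motion goes through checkpoints $Z_0,\dots,Z_q$. At $Z_k$, we have $t_l=1$ for $l<k$, $t_l=0$ for $l>k$, and $t_k=\pm\lceil\Lambda r_k+1\rceil$. Because $-\partial V_k/\partial t_k=w_k\cdot Uw_k\ge1$, the sign can be chosen so that $|V_k|\ge\Lambda r_k+1$. The first move, to $Z_0$, and the last, from $Z_q$, use only a contact.

Between $Z_k$ and $Z_{k+1}$ we vary only $t_k$ and $t_{k+1}$. Let these links run $h\to i\to j$, and write $(A,B)=(V_k,V_{k+1})$. Then
\begin{gather*}
dA=-a\,dt_k+\beta\,dt_{k+1},\qquad dB=\beta\,dt_k-a'dt_{k+1},\\
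\beta=1+(P_{ii}-P_{ij})-(P_{hi}-P_{hj}),
\end{gather*}
with $a=w_k\cdot Uw_k$ and $a'=w_{k+1}\cdot Uw_{k+1}$. By Eq.~(\ref{max}), $a$, $a'$ and $\beta$ all lie in $[1,\lambda]$. The matrix with diagonal $a,a'$ and off-diagonal $-\beta$ is bounded below by the Gram matrix of $w_k,w_{k+1}$, whose eigenvalues exceed $1/3$. A displacement of $(A,B)$ therefore requires at most three times as large a displacement of $(t_k,t_{k+1})$.

Put $m_k=\Lambda\max(r_k,r_{k+1})+1$ and $Q=1+2\lambda$. Starting from $Z_k$, vary $t_k$ so that $|A|$ increases. Since $1/\lambda\le|dB/dA|\le\lambda$, the condition $|B|<Qm_k$ can hold only over a range $2\lambda Qm_k$ of $|A|$. After a displacement of at most $Cm_k$, we thus reach a point $(A_1,B_1)$ with $|A_1|,|B_1|\ge Qm_k$. Starting from $Z_{k+1}$ and varying $t_{k+1}$, we reach a point $(A_2,B_2)$ with the same property. These two points are at most $Cm_k$ apart.

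Join them by the segments $(A_1,B_1)\to(A_1,B_2)\to(A_2,B_2)$. Wherever $|A|,|B|\ge m_k$, both links are open and any direction is allowed. If the first segment meets the strip $|B|<m_k$, cross the strip by varying $t_k$ alone. This changes $A$ by at most $2\lambda m_k$, so $|A|\ge m_k$ throughout. Then restore $A=A_1$ along the edge of the strip. Treat the second segment in the same way, with the two links exchanged. We have now connected $Z_k$ to $Z_{k+1}$ within the box $|t_k|,|t_{k+1}|\le Cm_k$, and each link $l$ has carried charge only while $|V_l|\ge\Lambda r_l+1$.

This route depends on $y$, so we move it to a fixed grid before averaging. Round $t_k$ and $t_{k+1}$ down to multiples of $1/\lceil2\lambda\rceil$, and interpolate the jumps along grid edges, one coordinate at a time. The checkpoints are unchanged and $A$ and $B$ change by at most 1, so every edge is traversed with its link open. After loops are erased, each edge of the $k$th box is used at most once; the first and last moves are included in the first and last boxes. Equation~(\ref{loop}) gives, for every $y$,
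\begin{equation}
1\le\sum_{k=0}^{q-1}\ \sum_{\text{edges of box }k}\ \int(\chi_l|X_l|)(y+\xi)\,|dt_l|,
\label{edges}
\end{equation}
where $l\in\{k,k+1\}$ is the direction of the edge. The sum runs over all edges of the box, at most $Cm_k^2$ in number, and this set does not depend on $y$.

The shift in Eq.~(\ref{edges}) is $\xi=e_h+t_kw_k+t_{k+1}w_{k+1}$, since the earlier transfers telescope. It is supported on three puddles at most. Hence $\xi\cdot U\xi\le(\lambda/2)(\sum_i|\xi_i|)^2\le Cm_k^2$, whatever the range of $U$. For any function $Y\ge0$, a Gaussian change of variables and the Cauchy-Schwarz inequality give
\[
\langle Y(y+\xi)\rangle=\langle Ye^{\xi\cdot Uy-\xi\cdot U\xi/2}\rangle
\le e^{\xi\cdot U\xi/2}\langle Y^2\rangle^{1/2}.
\]
Averaging Eq.~(\ref{edges}) and absorbing the prefactors into $E_b$ proves Eq.~(\ref{path}).

It remains to combine the paths. Assign to each link the length
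\[
\ell_b=2E_b\Big(D_b+\mathbf 1_{r_b>1}\sum_{b'\sim b}D_{b'}\Big),
\]
where $b'\sim b$ means that the links share a puddle. The inequality $E_b>E_{b'}$ requires $r_b>1$. Equation~(\ref{path}) therefore shows that every path from source to drain has length at least 1. Let $\phi_i$ be the smaller of 1 and the distance from $i$ to the drain. This is an admissible trial potential with $|\phi_i-\phi_j|\le\ell_b$, so
\[
K[\Gamma_b/E_b^2]\le\sum_b\Gamma_bE_b^{-2}\ell_b^2\le C\sum_b\Gamma_bD_b^2.
\]
The last step uses the bounded number of neighbors and the fact that $r_b>1$ implies $\Gamma_b=\theta^\alpha\le\Gamma_{b'}$. Finally, $\Gamma_b/E_b^2\ge c\,\bar g(s_b,c\theta)$ on inner links, and $\Gamma_b/E_b^2\ge cg_c$ on contacts. Equations~(\ref{var}) and (\ref{D}) now give the lower bound, which completes the proof of Eq.~(\ref{main}).

We turn to the values of the exponents. Let $S(\delta)=K[(s_b)_+^\alpha]$, so that $G_d(\delta,0)\asymp S(\delta)$. Choose the origin of $\delta$ at the percolation threshold of the sample, so that $S>0$ exactly when $\delta>0$. For every $m\ge\theta$,
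\begin{align}
R(\delta,\theta)&\ge(\theta/m)^\alpha e^{-(m/\theta)^{2p}}S(\delta+m),\label{lo}\\
R(\delta,\theta)&\le S(\delta+2m)+N\theta^\alpha e^{-(m/\theta)^{2p}}.\label{up}
\end{align}
Both follow link by link. For $s>-m$, we have $s_-<m$ and $(\theta/m)(s+m)\le s_++\theta\le s+2m$. For $s\le-m$, we have $(s+m)_+=0$ and $\bar g\le\theta^\alpha e^{-(m/\theta)^{2p}}$. The optimal potentials lie in $[0,1]$, so adding a conductance to one link raises $K$ by at most that amount.

On the insulating side, take $m=2|\delta|$ in Eq.~(\ref{lo}) and $m=|\delta|/2$ in Eq.~(\ref{up}). For any sample and any fixed $\delta<0$, as $T\to0$,
\begin{equation}
-\ln G_d\asymp(T_0/T)^p,\qquad T_0=\delta^2/u_0.
\label{ins}
\end{equation}
Thus $z\nu=2$ on this side, for all $\alpha$, $\gamma$ and $d$, with no assumption about the barriers.

For the metallic side, suppose that the $T=0$ transition has an exponent $\mu$. That is, $S(\delta)\asymp\delta^\mu$ for small $\delta$ above a finite-size rounding $\delta_L$. This is an assumption about a linear network without interactions. Let $\delta_L\ll\theta\ll1$ and $N\le\theta^{-\kappa}$ for any fixed $\kappa$, and put $\mathcal L=[(\kappa+\mu)\ln(1/\theta)]^{1/2p}$. Taking $m=\theta$ in Eq.~(\ref{lo}) and $m=\theta\mathcal L$ in Eq.~(\ref{up}) gives, for small $\delta\ge0$,
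\begin{equation}
c\,(\delta+\theta)^\mu\le G_d\le C(\delta+\theta\mathcal L)^\mu.
\label{met}
\end{equation}
The constants now also depend on $\kappa$ and on those in the assumption. The same lower bound, $c\theta^\mu$, holds for $-c\theta\le\delta\le0$. Equation~(\ref{ins}) holds for $\delta\le-C\theta\mathcal L$, where the powers of $\theta$ and $N$ are absorbed in the exponential. Up to logarithms, the crossover thus lies at $|\delta|\sim T^{1/2}$ on both sides, and $G_d(0,T)\sim T^{\mu/2}$:
\begin{equation}
z\nu=2,\qquad x=\mu/2.
\label{exp}
\end{equation}
Static screening might make the barriers $W_b$ themselves depend on $d$. Equation~(\ref{exp}) would still hold, and only $\mu$ could change.

Neither the assumption nor the logarithms are needed when all $W_b=0$ and the contacts are ideal ($g_c\to\infty$). Then $R$ equals $\bar g(\delta,\theta)$ times a geometric factor, and Eq.~(\ref{main}) gives Eq.~(\ref{exp}) with $\mu=\alpha$ at every sample size. Suppose also that $g_b$ is homogeneous of degree $\alpha$ in $(s,V)$. Rescaling $y$ and $f$ by $\zeta$ in Eq.~(\ref{var}) gives $G_d(\zeta\delta,\zeta^2T)=\zeta^\alpha G_d(\delta,T)$. The collapse of $G_d/T^{\alpha/2}$ onto a two-branch function of $T/\delta^2$ is then exact.

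As an example, take a square lattice with
\begin{equation}
g_b=(\delta_+^3+|V|^3)\,e^{-\delta_-/|V|},
\label{ex}
\end{equation}
so that $\alpha=3$ and $\gamma=1$. It has $\mu=3$, $x=3/2$, $z\nu=2$, and an insulating law of the form $\exp[-(T_0/T)^{1/3}]$. Its metallic branch can also be found. For rows of $L$ inner links, a uniform potential gradient gives $G_d\le L^{-2}\sum\langle g_b\rangle$, summed over the links of all rows. Along each row $\sum X_b=1$, so the Cauchy-Schwarz and Jensen inequalities give $G_d\ge\sum_{\rm rows}(\sum_b\langle1/g_b\rangle)^{-1}$. For $\delta\gg\theta$, these bounds agree to first order in $|V|^3/\delta^3$. The conductance per square is
\[
\sigma=\delta^3+B_0T^{3/2}+O(\theta^6/\delta^3),
\]
with $B_0>0$ independent of $\delta$. The power laws and the hopping exponent of this example are those reported for the thin-oxide MOSFET \cite{Lin}.

\begin{table}[t]
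\caption{Exponents measured in high-disorder Si MOSFETs \cite{Lin} and derived here. The experimental $x/\mu$ is computed from the entries above it. ``--'' marks values not reported in Ref.~\cite{Lin}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & thin oxide & thick oxide & network\\
\hline
$d$ (nm) & 6.9 & 50 & any, or no gate\\
$z\nu$ & $2.0\pm0.1$ & $2.1\pm0.1$ & $2$\\
$\mu$ & $2.7\pm0.3$ & -- & input\\
$x$ & $1.5\pm0.1$ & $1.5\pm0.1$ & $\mu/2$\\
$x/\mu$ & $0.56\pm0.07$ & -- & $1/2$\\
$p$ & $1/3$ & -- & $\gamma/(\gamma+2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the results with experiment. The values $\alpha=3$ and $\gamma=1$ in Eq.~(\ref{ex}) were chosen to match the data. Equations~(\ref{range}) and (\ref{exp}) do not depend on that choice. The measured $z\nu$ and $x/\mu$ agree with them within the quoted uncertainties, although scaling makes these two tests equivalent. A large $\mu$ is also compatible with percolation over random barriers. For a smooth distribution of $W_b$, the accepted, nonrigorous result in 2D is $\mu=\max(1.3,\alpha)$ \cite{nonuniversal}; it is not used in our proofs. One difference should be noted. Reference~\cite{Lin} fits the hopping temperature linearly in $n_s$, whereas Eq.~(\ref{ins}), like the scaling collapse in the same work, requires a quadratic dependence.

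The model has clear limits. It omits charge quantization, zero-point noise and quantum interference. These omissions are not automatically harmless, since the thermal charge of a puddle is less than one electron for $T<u_0$. The value $z\nu=2$ also relies on Eq.~(\ref{law}), in which the barrier and the voltage compete linearly. We have not derived this description from the electronic Hamiltonian of a MOSFET, and we do not determine $z$ and $\nu$ separately. Nothing is claimed about low-disorder samples, whose smaller $z\nu$ requires another mechanism.

In summary, the independence of the critical exponents from the Coulomb range, observed for two oxide thicknesses, holds rigorously for all gate distances in a broad class of disordered networks. The reason is that temperature acts through the voltage across individual junctions, which is of order $\sqrt T$ for screened and unscreened interactions alike. The same fact gives $z\nu=2$ and $x=\mu/2$. Since the mechanism is classical, the observed scaling does not by itself require quantum critical fluctuations. The picture can be tested by checking whether $z\nu=2$ persists in much thicker oxides and in strongly disordered devices with a different $\mu$.

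\end{document}
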